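\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\topic}[1]{\par\medskip\noindent{\bfseries #1.}\par\noindent}
\newcommand{\stmt}[1]{\par\medskip\noindent\textbf{#1.} }
\newcommand{\pf}{\par\medskip\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\hL}{\widehat L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Gsec}{G_{\mathrm{sec}}}
\newcommand{\Gtf}{G_{\mathrm{TF}}}

\title{Sector-dominant drivers prepare path-window barrier ground states in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long it takes to prepare the ground state of a centered path-window barrier Hamiltonian on the Boolean hypercube with $N=2^n$ vertices. Sasaki and Tokihiro observed numerically, for $n\le8$, that sector-dominant drivers do this well, and left the asymptotic question open. We prove that these drivers reach any fixed fidelity below one in time $O(n^{5/2}N^{2/3})$ with the linear schedule, and in time $O(N^{2/3})$ with an adapted monotone schedule. The second bound is optimal: every protocol whose driver is independent of the target position needs time $\Omega(N^{2/3})$. Path-only drivers need time $\Omega(N)$, so the sector term gives a provable speedup. The target gap is of order $N^{-2/3}$, and the linear schedule thus runs in inverse-gap time up to logarithms. The results hold for every ordering with the sector-snake skeleton. A transverse-field catalyst is allowed if it is switched off before the end of the anneal.
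\end{abstract}

\section{Introduction}

In adiabatic state preparation \cite{farhi,kadowaki}, the ground state of a driver $H_D$ is carried to that of a target $H_T$ along
\begin{equation}\label{eq:H}
H(s)=(1-s)H_D+sH_T ,
\end{equation}
where $s$ rises from $0$ to $1$ in time $T$. The linear schedule is $s=t/T$.

Sasaki and Tokihiro \cite{ST} studied a family of non-diagonal targets on $\{0,1\}^n$. They list the $N=2^n$ strings along a monotone Gray code \cite{SW}, and take for $H_T$ a short-range Laplacian along the list plus a well with a barrier. Their driver mixes a dense graph on neighboring Hamming-weight sectors with a path-window graph and a small transverse field. At $n=8$ and $T=80$ they report fidelity $0.9799$ for this hybrid, $0.9455$ for the sector graph, $0.8902$ for the transverse field and $0.2490$ for the path graph. They state that neither an asymptotic speedup nor an asymptotic gap theorem is established.

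This paper proves both, and identifies the optimal time. Theorem~1 shows that no target-independent driver succeeds in time $o(N^{2/3})$. Theorem~2 shows that sector-dominant drivers attain $O(N^{2/3})$, and that the linear schedule loses at most a factor $n^{5/2}$. Proposition~3 shows that the path graph alone needs time of order at least $N$.

A gap bound alone does not give these times. With minimum gap $\Delta$, general adiabatic estimates give $\Delta^{-3}$ \cite{JRS} or $\Delta^{-2}\log\Delta^{-1}$ \cite{Cunningham}, which here exceeds $N^{4/3}$. Gap-adapted schedules reach about $\Delta^{-1}$ when the set on which the gap is below a threshold has length proportional to that threshold \cite{RC,JLLW,GuoAn,HanChoi}. That condition fails here, because the gap stays of order $N^{-2/3}$ on an interval of length of order $n^{-3/2}$. Earlier analyses of complete-graph drivers \cite{JLLW,FGGN,Braida} concern diagonal targets.

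The mechanism is different from an isolated avoided crossing. Near the well, the sector graph acts as a weak attraction of low rank on a flat density of states. As in Cooper's pair problem \cite{Cooper}, it binds one state, with an energy that is exponentially small in the inverse coupling. The gap therefore crosses exponentially many scales while $s$ moves only an inverse-polynomial distance.

The paper contains no simulations. We do not treat a transverse field that stays in the driver up to $s=1$, except in the lower bounds.

\section{Sector-snake coordinate and its central stages}

Cut the positions $p=0,\dots,N-1$ into consecutive stages $k=0,\dots,n-1$. Stage $k$ has length $2\binom{n-1}{k}-(-1)^k$ and carries the weights $k,k+1,k,\dots,k+1,k$. For odd $n$, one last position has weight $n$. Let $j_p$ be the weight at position $p$. This is the skeleton of \cite{ST}, whose active counts are $\binom{n-1}{k}+(k\bmod 2)$.

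Fix \emph{any} ordering $E$ of $\{0,1\}^n$ in which $E(p)$ has Hamming weight $j_p$, and index all vectors by $p$. The strict, $v2$ and sector-preserving random orderings of \cite{ST} all qualify.

Constants $c,C>0$ and the symbols $\lesssim,\asymp$ depend only on the fixed parameters of Section~3, and $n$ is large. Put
\[
\ell=N^{1/3},\qquad g=N^{-2/3}=\ell/N=\ell^{-2},\qquad m=\lfloor n/2\rfloor,\qquad N_j=\tbinom nj .
\]
The target position $p_*$ is an integer in $\cP=\{p:|p-N/2|\le N/n\}$, and $x_p=|p-p_*|/N$.

The \emph{central region} $\cC$ is stage $m$ for odd $n$, and the union of stages $m-1$ and $m$ for even $n$. It is an interval of length $\asymp N/\sqrt n$, centered within $O(1)$ of $N/2$. Its weights differ from $m$ by at most one, and every second position has weight $m$. Let $\cO$ be its complement, and let $\cZ$ consist of the positions within $N/100$ of either end of the list.

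Put $d_j=N_{j-1}+N_j+N_{j+1}$. By binomial symmetry, $d_{j_p}$ depends only on the parity of $p$ when $p\in\cC$. Let $\bar d_p$ be the $2$-periodic extension of these values. We use three standard binomial estimates: $N_j\asymp N/\sqrt n$ for $|j-m|\lesssim\sqrt n$, the bound $|N_{j+1}-N_j|\lesssim N/n$, and Gaussian tails. Adding up stage lengths, they give
\begin{equation}\label{eq:skel}
\begin{gathered}
x_p\lesssim\frac{1+|j_p-m|}{\sqrt n}\ \text{ for all }p,\qquad
N_{j_p}\asymp N_m\ \text{ for }p\notin\cZ,\\
\frac{|d_{j_p}-\bar d_p|}{N_m}\lesssim\min\Bigl\{1,\frac{1+|j_p-m|}{\sqrt n}\Bigr\}\lesssim x_p\ \text{ for }p\in\cO .
\end{gathered}
\end{equation}
In particular $x_p\gtrsim n^{-1/2}$ on $\cO$.

\section{Graph-local Hamiltonians}

For a graph $G$, let $\hL(G)$ be its Laplacian divided by the largest eigenvalue. The graph $\Gtf$ is the hypercube. The graph $\Gsec$ joins $p\ne q$ when $|j_p-j_q|\le1$. The graph $G_{E,w}$ keeps those edges of $\Gsec$ with $|p-q|\le w$. We have
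\[
\hL(\Gsec)=(D-B)/\Lambda,\qquad D=\operatorname{diag}(d_{j_p}),\qquad B_{pq}=\mathbf 1_{|j_p-j_q|\le1},
\]
where $\Lambda\asymp N/\sqrt n$ and $\|B\|\lesssim N/\sqrt n$.

Fix integers $w,w_T\ge1$ and numbers $0\le\alpha<1$, $0\le h\le2$. Following \cite{ST}, set
\begin{align}
H_D&=(1-\epsilon)\{(1-\alpha)\hL(\Gsec)+\alpha\hL(G_{E,w})\}+\epsilon\hL(\Gtf),\label{eq:HD}\\
H_T&=\hL(G_{E,w_T})+V.\notag
\end{align}
Here $V$ is diagonal, and is the affine rescaling onto $[0,1]$ of
\[
\frac{|p-p_*|}{N-1}+h\exp\Bigl[-\Bigl(\frac{p-0.35(N-1)}{0.06N}\Bigr)^2\Bigr].
\]
We let $\epsilon=\epsilon(s)\in[0,1)$ be a fixed $C^2$ function that is constant near $s=0$ and zero near $s=1$. This includes $\epsilon\equiv0$. It also includes $(w,\alpha,\epsilon)=(8,0.50,0.15)$ with the transverse field switched off on, say, $0.98\le s\le0.99$.

Write $\bar V$ for the mean of $V$. Only the following properties of $V$ are used:
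\begin{equation}\label{eq:V}
V_p\asymp x_p,\qquad V\ge\bar V+c\ \text{ on }\cZ,\qquad \|V^{(p_*+1)}-V^{(p_*)}\|\lesssim 1/N .
\end{equation}
To check the first, use the variable $p/N$. To the right of $p_*$ the Gaussian has slope at most $0.17$ in absolute value. On $[0.21,p_*/N]$ it is at least its value at $p_*$, and this value is below $0.003$. For the second, the unscaled mean is at most $1/4+0.12\sqrt\pi+o(1)<0.47$, while the values on $\cZ$ are at least $0.49-o(1)$. The third is immediate.

\section{Analytical method}

The initial state is the uniform superposition $u$. The fidelity is $F=|\langle\phi_0,\psi(T)\rangle|^2$, where $\phi_0>0$ is the normalized ground state of $H_T$. We write $Q[f]=\langle f,Qf\rangle$, and work with
\[
M=H(s)/s=H_T+\mu H_D,\qquad \mu=(1-s)/s .
\]
Let $\nu=\mu(1-\epsilon)(1-\alpha)/\Lambda$ be the coefficient of $D-B$ in $M$, and put $\rho=N\nu\asymp\sqrt n\,\mu$.

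Two standard tools are needed. The first is the ground-state transform, used for stoquastic gaps in \cite{AP,Jarret}. For real symmetric $Q$ and real vectors $\phi,f$,
\begin{equation}\label{eq:gs}
Q[\phi f]=\sum_{p<q}(-Q_{pq})\phi_p\phi_q(f_p-f_q)^2+\sum_p(Q\phi)_p\phi_pf_p^2 .
\end{equation}

The second is the usual integration by parts \cite{JRS}. Let $\phi(s)$ be the positive normalized ground state of $H(s)$, with energy $E_0(s)$, gap $\Delta(s)$ and reduced resolvent $R(s)$. Put $y=R\phi'$. If $\dot s=v(s)>0$, the evolution from $s_a$ to $s_b$ takes $\phi(s_a)$ to $\phi(s_b)$, up to a phase, with norm error at most
\begin{equation}\label{eq:ad}
\|vy\|(s_a)+\|vy\|(s_b)+\int_{s_a}^{s_b}\|(vy)'\|\,ds .
\end{equation}
Indeed, if $U$ is the propagator of $H-E_0$, then $\frac{d}{dt}U^*(\phi+ivy)=iU^*\frac{d}{dt}(vy)$. Since $H'$ and $H''$ are bounded, one always has
\begin{equation}\label{eq:crude}
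\|y\|\lesssim\Delta^{-2},\qquad\|y'\|\lesssim\Delta^{-3}.
\end{equation}
The main work, done in the Appendix, is to replace both powers by $\Delta^{-1}$ times a polynomial in $n$ where the gap is smallest.

\section{No target-independent driver is faster than $N^{2/3}$}

We first show that $\phi_0$ has width $O(\ell)$. A tent function of width $\ell$ at $p_*$ shows that the ground energy $\lambda_0$ of $H_T$ is $O(g)$. Put $\Omega_p=1+|p-p_*|/\ell$. By \eqref{eq:gs} and $H_T\ge V$,
\[
\sum_p(cx_p-Cg)\Omega_p^2\phi_{0,p}^2\le(H_T-\lambda_0)[\Omega\phi_0]\lesssim\ell^{-2}=g .
\]
Since $x_p=g(\Omega_p-1)$, this gives $\|\Omega\phi_0\|\lesssim1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:loc}
\|\phi_0\|_1\lesssim\ell^{1/2},\qquad |\langle\phi_0,\psi\rangle|^2\lesssim\Omega^{-2}[\psi].
\end{equation}

\stmt{Theorem 1}
\emph{Evolve for time $T$ under $X(t)+s(t)H_T$, where $|s(t)|\le1$ and $X(t)$ is Hermitian, of any norm, and may also act on ancillas. Suppose that $X(t)$, $s(t)$, $T$ and the initial state do not depend on $p_*$. Then the mean fidelity over any $J$ consecutive values of $p_*$ in $\cP$ is at most}
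\[
C\bigl(N^{1/3}/J+TN^{-2/3}\bigr).
\]
\emph{In particular, if $\kappa$ is a large enough constant, then $F\ge1/2$ for all $|p_*-N/2|\le\kappa N^{1/3}$ requires $T\gtrsim N^{2/3}$.}

\pf We combine the hybrid argument of \cite{FG} with a summation in the style of the large sieve \cite{Gallagher}. We may assume $T\le N$. Let $\psi_q$ be the final state for $p_*=q$, and let $k_q$ be the corresponding operator $\Omega^{-2}$. Then $\sum_qk_q\lesssim\ell$. By Duhamel's formula and \eqref{eq:V}, the vectors $\delta_i=\psi_{i+1}-\psi_i$ have norm $O(T/N)$.

Split the $J$ values into at most $1+JT/N$ blocks of length at most $\lceil N/T\rceil$. In a block that starts at $q_0$, \eqref{eq:loc} and Cauchy--Schwarz give
\[
F_q\lesssim k_q[\psi_q]\lesssim k_q[\psi_{q_0}]+\frac NT\sum_ik_q[\delta_i],
\]
where $i$ and $i+1$ lie in the block. Summing over $q$, each block contributes $O(\ell)$. The mean is therefore $O(\ell/J+\ell T/N)$. \eop

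The theorem covers the transverse field and every hybrid \eqref{eq:HD}, with constant $\epsilon$ as well. At a fixed time such as $T=80$, their mean fidelity over $\cP$ is $O(nN^{-2/3})$.

\section{Centered path-window barrier targets}

\stmt{Theorem 2}
\emph{For the Hamiltonians of Section 3, the following hold uniformly in the ordering $E$ and in $p_*\in\cP$.}
\begin{enumerate}
\item[(a)] \emph{$\Delta(s)\gtrsim N^{-2/3}$ for $N^{-2/3}\le s\le1$, and $\Delta(s)\asymp N^{-2/3}$ for $1-s\le cn^{-3/2}$.}
\item[(b)] \emph{The linear schedule of duration $T$ gives}
\[
1-F\lesssim\Bigl(\frac{n^{5/2}N^{2/3}}{T}\Bigr)^2+nN^{-1/30}.
\]
\item[(c)] \emph{Fix $\eta>0$ and $\kappa\ge1$. For large $n$ there is one monotone schedule, of duration at most $C_{\eta,\kappa}N^{2/3}$, that gives $F\ge1-\eta$ for all $|p_*-N/2|\le\kappa N^{1/3}$.}
\end{enumerate}

By Theorem 1 and part (c), the optimal time for this family of targets is $\Theta(N^{2/3})$.

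\pf Let $s_0$ correspond to $\mu=N^{1/10}$. Let $s_1$ correspond to the value $\rho_1\asymp1/n$ of Proposition A.1, so that $1-s_1\asymp n^{-3/2}$. We treat three intervals.

\emph{The interval $[0,s_0]$.} Here $H_D$ is constant and $H(s)$ commutes with $M$. Hence $\frac{d}{dt}M[\psi]=\dot\mu H_D[\psi]\le0$, which is the energy monotonicity of \cite{Callison}. For both schedules used below, $s\asymp t$ and $\psi-u=O(t^2)$ as $t\to0$ at fixed $n$. So $M[\psi]$ starts at $H_T[u]=\bar V$ and stays below it. By Proposition A.5(a), the infidelity with $\phi(s_0)$ at $s_0$ is $O(nN^{-1/30})$.

\emph{The interval $[s_0,s_1]$.} Proposition A.5 gives $\Delta\ge N^{-1/10-o(1)}$. By \eqref{eq:crude}, the error \eqref{eq:ad} is at most $N^{3/10+o(1)}\max(v+|v'|)$.

\emph{The interval $[s_1,1]$.} Propositions A.3 and A.4 provide a critical coupling $\rho_c\asymp1/n$ and a function $\cG$ such that
\begin{equation}\label{eq:late}
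\Delta\gtrsim\cG\gtrsim g\,e^{cn^2(\rho-\rho_c)_+},\qquad
\|y\|\lesssim\frac{\sqrt n}{r\cG},\qquad\|y'\|\lesssim\frac{n}{r^2\cG},
\end{equation}
where $r=n^{-2}+(\rho_c-\rho)_+$. On this interval $|d\rho/ds|\asymp\sqrt n$.

Part (a) follows from Propositions A.4(a) and A.5, since $\Delta(s)$ is $s$ times the gap of $M$.

For (b), take $v=1/T$. The boundary terms on the last interval are $O(n^{5/2}/(Tg))$. The integral is at most a constant times
\[
\frac{\sqrt n}{Tg}\Bigl(\int_0^{\rho_c}\frac{d\rho}{(n^{-2}+\rho_c-\rho)^2}+n^4\int_0^\infty e^{-cn^2z}dz\Bigr)\lesssim\frac{n^{5/2}}{Tg}.
\]
Adding the three norm errors and squaring proves (b).

For (c), constants may depend on $\kappa$. Let $s_c$ correspond to $\rho_c$ for $p_*=N/2$, and put $\delta_0=n^{-5/2}$. By Proposition A.3, the critical values of $s$ for the other targets lie within $O(\delta_0)$ of $s_c$. Choose a large constant $k$ and use the speed
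\[
v(s)=\frac{\delta_0^2+(s-s_c)^2}{\tau\delta_0}\qquad\text{for }0\le s\le s_2:=s_c+k\delta_0 ,
\]
which has the form used by Roland and Cerf \cite{RC}. Then go linearly to $s=1$ in unit time. The duration is at most $\pi\tau+1$.

The error on $[s_0,s_1]$ is at most $N^{3/10+o(1)}/\tau$. With $z=(s_c-s)/\delta_0$, \eqref{eq:late} bounds the error on $[s_1,s_2]$ by a constant times
\[
\frac1{\tau g}\Bigl(k^2+\int_{-k}^\infty(1+z^2)e^{-cz_+}dz\Bigr)\lesssim\frac{k^3}{\tau g}.
\]
At $s_2$ we have $\rho_c-\rho\gtrsim k/n^2$, so Proposition A.4(c) gives $\|\phi(s_2)-\phi_0\|\lesssim k^{-1/4}+o(1)$. During the last unit of time $\|H(s)-H_T\|\lesssim n^{-3/2}$, so the fidelity changes by $o(1)$. Take $k$ large, and then take $\tau$ to be a large multiple of $k^3/g$. \eop

\section{Controls and ablations}

Removing the sector term changes the exponent, even for a single known target.

\stmt{Proposition 3}
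\emph{Start from $u$ and evolve under any time-dependent Hamiltonian with entries $O(1)$ and bandwidth $O(1)$ in the coordinate $p$. Then $F\lesssim(N^{1/3}+T)/N$. In particular, the path-only driver $\hL(G_{E,w})$ needs $T\gtrsim N$ to reach constant fidelity, with any schedule.}

\pf Put $k_p=(1+|p-p_*|/(\ell+T))^{-2}$. For $|p-q|=O(1)$ we have $|k_p-k_q|\lesssim\sqrt{k_pk_q}/(\ell+T)$. Hence $|\frac{d}{dt}k[\psi]|\lesssim k[\psi]/(\ell+T)$, and so $k[\psi(T)]\lesssim k[u]\lesssim(\ell+T)/N$. Now use \eqref{eq:loc} and $\Omega^{-2}\le k$. \eop

The path catalyst does not change the exponent, since Theorem 2 includes $\alpha=0$. Neither does the one-bit completion of the ordering. In fact, for $\epsilon\equiv0$ the matrix $H(s)$ in the coordinate $p$ depends only on the skeleton. This explains why \cite{ST} finds the same sector-only and matched path-only fidelities for the strict and $v2$ targets.

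\section{Discussion}

\topic{What the theorems add}
The evidence in \cite{ST} concerns $n\le8$ at a fixed annealing time. The theorems give the scaling of the gap and of the time for all large $n$. They separate sector-dominant drivers from path-only drivers by a factor $N^{1/3}$. They also show that no other target-independent driver, including the transverse field, can gain more than a constant factor.

\topic{Limitations}
The constants are not optimized and say nothing about $n=8$. We do not prove that the transverse field alone is asymptotically slower, or that the factor $n^{5/2}$ is necessary for the linear schedule. The upper bounds require $\epsilon$ to vanish near $s=1$. Theorem 1 does not apply to a circuit that is given $p_*$. Finally, the sector graph is dense, and time is measured in the normalization of \cite{ST}, not in gates.

\section{Concluding remarks}

For centered path-window barrier targets, the optimal preparation time with a target-independent driver is $\Theta(2^{2n/3})$, and sector-dominant drivers attain it. The linear schedule attains it up to a factor $n^{5/2}$. Whether a transverse field that stays on until the end preserves this scaling remains open.

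\section*{Data availability statement}
No data or code were produced. The numerical values quoted are from \cite{ST}.

\section*{Appendix. Proofs of the spectral estimates}

Put $\gamma=N^{-1/10}$ and $\nabla f_p=f_{p+1}-f_p$. Every edge $\{p,p+1\}$ belongs to $G_{E,w_T}$, so
\begin{equation}\label{eq:form}
H_T[f]\asymp\|\nabla f\|^2+\sum_px_p|f_p|^2 .
\end{equation}
For small $\mu$ we have $\epsilon=0$, so $M(\mu)$ is affine in $\mu$ and extends to complex $\mu$. The first step removes the $2$-periodic part of the degree term $\nu D$.

\stmt{Proposition A.1}
\emph{There are a constant $\mu_*>0$, a scalar $e(\mu)$ and a diagonal matrix $\chi(\mu)$, analytic and uniformly bounded for $|\mu|\le2\mu_*$, with $e(0)=0$ and $\chi(0)=1$, for which $K(\mu)=M(\mu)+\nu B-e(\mu)$ has the following properties.}
\begin{enumerate}
\item[(a)] \emph{For $|\mu|,|\mu'|\le\mu_*$,}
\[
|\langle f,\{(\chi K\chi)(\mu)-(\chi K\chi)(\mu')\}f'\rangle|\lesssim|\mu-\mu'|\,H_T[f]^{1/2}H_T[f']^{1/2}.
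\]
\item[(b)] \emph{For $0\le\mu\le\mu_*$, we have $\frac12\le\chi\le2$ and $K[\chi f]\asymp H_T[f]$. Viewing $\chi$ as a vector, $K\chi=W\chi$ with $W$ diagonal and $W_p\asymp x_p$. Moreover $K\ge W\ge c_0x$ for a constant $0<c_0\le1$.}
\item[(c)] \emph{For $0\le\mu\le\mu_*$ and any $\rho\ge0$, the least eigenvalue of $K(\mu)-\rho B/N$ is at most $Cg$. It is at most $-\gamma$ if $\rho\ge\rho_1:=C_1/n$, for a suitable constant $C_1$.}
\end{enumerate}

\pf Let $L=\hL(G_{E,w_T})+\mu\alpha\hL(G_{E,w})$. Outside $\cZ$, a window of bounded length meets at most two stages. Also $j_p\equiv p\pmod 2$. So there the condition $|j_p-j_q|\le1$ removes no edge of odd length. Edges of even length do not act on $2$-periodic vectors. On such vectors, $L+\nu\bar d$ therefore acts outside $\cZ$ as
\[
\begin{pmatrix}t+\nu\bar d_0&-t\\-t&t+\nu\bar d_1\end{pmatrix},
\]
where $t$ is the total weight of the odd edges at a vertex. Here $t(0)\asymp1$ and $|t-t(0)|+|\nu\bar d|\lesssim|\mu|$. Let $e(\mu)$ be the eigenvalue near $0$, and let $\chi(\mu)$ be its eigenvector, with first entry $1$, extended periodically. Both are analytic on a disc of constant radius.

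Define $W$ by $K\chi=W\chi$, where $K=L+\nu D+V-e$. Then $W-V=\nu(d_{j_p}-\bar d_p)$ outside $\cZ$, which vanishes on $\cC$. On $\cZ$ we have $|W-V|\lesssim|\mu|$. By \eqref{eq:skel}, $|W_p-V_p|\lesssim|\mu|x_p$ everywhere.

The matrix $\chi K\chi$ equals $\chi^2W$ plus the Laplacian with edge weights $-L_{pq}\chi_p\chi_q$. By \eqref{eq:form}, its matrix elements are $O(H_T[f]^{1/2}H_T[f']^{1/2})$. Cauchy's estimate gives (a). Since $K(0)=H_T$, part (b) follows after decreasing $\mu_*$.

For the first claim of (c), test with $\chi$ times a tent of width $\ell$. For the second, take $\xi_p=((x_p+\gamma)^{-1}-n)_+$, which is supported in $\cC$. Comparison with integrals gives
\[
\|\nabla\xi\|^2\lesssim N^{-1}\gamma^{-3}\le N,\qquad\sum_p(x_p+\gamma)\xi_p^2\lesssim nN .
\]
It also shows that the sum of $\xi$ over the positions of weight $m$ is $\gtrsim nN$. Hence $(K+\gamma-\rho B/N)[\chi\xi]\le CnN-c\rho n^2N$, which is negative for $\rho\ge C_1/n$. \eop

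The next proof combines a weighted energy estimate with a local Poincar\'e inequality, in the spirit of \cite{BBCG}. In it, $\rho$ and $\mu$ are independent parameters.

\stmt{Proposition A.2}
\emph{There is a constant $\Gamma$ with the following property. Let $0\le\mu\le\mu_*$, $0<\rho\le2\rho_1$ and $\nu=\rho/N$. Let $\phi>0$ be the normalized ground state of $K(\mu)-\nu B$, with eigenvalue $\lambda$. Put}
\[
G=(-\lambda)_++\Gamma g,\qquad\beta=\nu\|\phi\|_1,\qquad\beta_p=\nu(B\phi)_p .
\]
\emph{Then $\lambda\le\Gamma g$, and:}
\begin{enumerate}
\item[(a)] \emph{$\beta_p\le\beta$ for all $p$, and $\sum_p\beta_p\phi_p\asymp\beta\|\phi\|_1$;}
\item[(b)] \emph{$\beta^2\lesssim G/N$, and $\beta^2\asymp G/N$ if $\lambda\le-\Gamma g$;}
\item[(c)] \emph{if $\lambda>-\Gamma g$, then $\phi_p\asymp\ell^{-1/2}$ for $x_p\le g$;}
\item[(d)] \emph{the gap of $K-\nu B$ is $\gtrsim G$.}
\end{enumerate}
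\emph{By continuity, (c) and (d) also hold for $\rho=0$.}

\pf We take $\Gamma$ larger than the constant $C$ in Proposition A.1(c), and fix it in Step 2. Since $K\ge0$ and $\nu\|B\|\lesssim n^{-3/2}$, we have $G\lesssim n^{-3/2}$.

Write $a_{pq}=-K_{pq}\ge0$ for $p\neq q$. The entries of $K$ are bounded and have bounded range, and $a_{p,p+1}\gtrsim1$. Put $\cE_1(f)=\sum_{p<q}a_{pq}\phi_p\phi_q(f_p-f_q)^2$. Since $((K-\lambda)\phi)_p=\beta_p$, \eqref{eq:gs} gives
\begin{align}
(K-\lambda)[\phi f]&=\cE_1(f)+\sum_p\beta_p\phi_pf_p^2,\label{eq:id1}\\
(K-\nu B-\lambda)[\phi f]&=\cE(f):=\cE_1(f)+\nu\sum_{p<q}B_{pq}\phi_p\phi_q(f_p-f_q)^2.\label{eq:id2}
\end{align}

\emph{Step 1: the sector term.} Pairing the eigenvalue equation with $\chi$ gives $\sum W_p\phi_p\lesssim n^{-3/2}\|\phi\|_1$. So $\cO$ carries a fraction $O(1/n)$ of $\|\phi\|_1$. The eigenvalue equation also gives $\phi_{p\pm1}\lesssim\phi_p$. Hence the set $\cC_0$ of positions of weight $m$ in $\cC$ carries a constant fraction of $\|\phi\|_1$.

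We have $B_{pq}=1$ for $p\in\cC$ and $q\in\cC_0$. Thus $\beta_p\gtrsim\beta$ on $\cC$, and (a) follows. Let $\bar f$ be the $\phi$-weighted mean of $f$ on $\cC_0$. Jensen's inequality and \eqref{eq:id2} give
\begin{equation}\label{eq:sec}
\beta\sum_{p\in\cC}\phi_p(f_p-\bar f)^2\lesssim\cE(f).
\end{equation}

\emph{Step 2: a weighted inequality.} Put $\omega_p=(x_p+G)^{-1/2}$ and $I=\{p:x_p\le4G/c_0\}\subset\cC$. Let $\iota=0$ if $\lambda\le-\Gamma g$, and $\iota=1$ otherwise. In both cases $(c_0x_p-\lambda)\omega_p^2\ge c_0/2-2\iota\mathbf 1_I(p)$. So, for $\psi=\phi f$,
\[
\tfrac{c_0}2\|\psi\|^2-2\iota\|\psi\|_I^2\le(K-\lambda)[\omega\psi]=\cE_1(\omega f)+\sum_p\beta_p\phi_p\omega_p^2f_p^2 ,
\]
where $\|\cdot\|_I$ is the norm of the restriction to $I$.

If $a_{pq}\ne0$, then $(\omega_p-\omega_q)^2\le CN^{-2}G^{-3}\le C\Gamma^{-3}$. Write $\omega_pf_p-\omega_qf_q=\omega_p(f_p-f_q)+f_q(\omega_p-\omega_q)$, labeling the pair so that $|f_q|\le|f_p|$. Then $\phi_p\phi_qf_q^2\le|\psi_p\psi_q|$, and
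\[
\cE_1(\omega f)\le2\cE_1(f)/G+C\Gamma^{-3}\|\psi\|^2 ,
\]
with $C$ independent of $\Gamma$. Fix $\Gamma$ so that $C\Gamma^{-3}\le c_0/4$.

On $\cO$ we have $\omega^2\lesssim\sqrt n\le1/G$. By \eqref{eq:id1} and \eqref{eq:id2},
\[
\sum_p\beta_p\phi_pf_p^2\le\cE(f)+\nu B[\psi]\le\cE(f)+Cn^{-3/2}\|\psi\|^2 .
\]
So the positions in $\cO$ contribute $O(\cE(f)/G+\|\psi\|^2/n)$. Absorbing the small terms, we obtain
\begin{equation}\label{eq:W}
\|\phi f\|^2\lesssim\frac{\cE(f)}G+\iota\|\phi f\|_I^2+\beta\sum_{p\in\cC}\phi_p\omega_p^2f_p^2 .
\end{equation}
Also $\sum_p\phi_p\omega_p^2\le(\sum_p\omega_p^4)^{1/2}\lesssim\sqrt{N/G}$. Taking $f=1$ gives
\begin{equation}\label{eq:W1}
1\lesssim\iota\|\phi\|_I^2+\beta\sqrt{N/G}.
\end{equation}

\emph{Step 3: the size of $\phi$ on $I$.} Let $\xi$ equal $1$ on $I$ and fall linearly to $0$ over a distance $|I|\asymp NG$. Then $(K-\lambda)[\chi\xi]\lesssim1/|I|+G|I|\lesssim G|I|$. Apply \eqref{eq:id1} with $f=\chi\xi/\phi$, and write $\tilde\phi=\phi/\chi$. This gives
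\begin{equation}\label{eq:har}
\sum_{p,\,p+1\in I}\frac{(\tilde\phi_{p+1}-\tilde\phi_p)^2}{\tilde\phi_p\tilde\phi_{p+1}}+\beta\sum_{p\in I}\frac1{\phi_p}\lesssim G|I| .
\end{equation}
By Jensen's inequality and $\|\phi\|=1$, we have $\sum_I1/\phi_p\ge|I|^{3/2}$. Hence $\beta^2\lesssim G/N$. Together with \eqref{eq:W1} this proves (b).

Now let $\iota=1$, so that $G\asymp g$, $|I|\asymp\ell$ and $G|I|\asymp1/\ell$. Use $(a-b)^2/(ab)\ge\log^2(a/b)$ and Cauchy--Schwarz in \eqref{eq:har}. The oscillation of $\log\tilde\phi$ on $I$ is then $O(1)$. So $\phi_p\asymp\phi_*:=\phi_{p_*}$ on $I$, and \eqref{eq:har} gives $\beta\lesssim g\phi_*$. Now \eqref{eq:W1} reads $1\lesssim\ell\phi_*^2+\ell^{1/2}\phi_*$. With $\|\phi\|=1$ this gives $\phi_*\asymp\ell^{-1/2}$, which proves (c).

\emph{Step 4: the gap.} Let $\phi f$ be a real normalized first excited state. Then $\cE(f)$ is the gap, and $\|\phi(f-a)\|\ge1$ for every constant $a$. If $\iota=0$, apply \eqref{eq:W} to $f-\bar f$. By \eqref{eq:sec} and $\omega^2\le1/G$, we get $1\lesssim\cE(f)/G$.

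If $\iota=1$, put $f_*=f_{p_*}$. Since $\phi\asymp\ell^{-1/2}$ on $I$,
\[
\max_I(f-f_*)^2\le|I|\sum_{p,\,p+1\in I}(\nabla f_p)^2\lesssim\ell^2\cE(f)=\cE(f)/g .
\]
This bounds $\|\phi(f-f_*)\|_I^2$ as well. Next, $\sum_I\phi_p\asymp\ell^{1/2}$ and $\beta\ell^{1/2}\lesssim g$. So by \eqref{eq:sec},
\[
\beta\ell^{1/2}(\bar f-f_*)^2\lesssim\beta\sum_I\phi_p(f_p-\bar f)^2+\beta\ell^{1/2}\max_I(f-f_*)^2\lesssim\cE(f).
\]
Since $\sum_p\phi_p\omega_p^2\lesssim\ell^{1/2}/g$, it follows that
\[
\beta\sum_\cC\phi_p\omega_p^2(f_p-f_*)^2\lesssim\frac{\cE(f)}g+\beta(\bar f-f_*)^2\frac{\ell^{1/2}}g\lesssim\frac{\cE(f)}g .
\]
Applying \eqref{eq:W} to $f-f_*$ proves (d). \eop

Let $-\Phi(\rho)$ be the least eigenvalue of $H_T-\rho B/N$. The function $\Phi$ is smooth, convex and strictly increasing on $[0,\infty)$. It satisfies $-\Gamma g\le\Phi(0)\le0$ and $\Phi(\rho_1)\ge\gamma$. Put $\cG=\Phi+2\Gamma g$, so that $|\Phi|\le\cG$. Define $\rho_c\in(0,\rho_1)$ by $\Phi(\rho_c)=\Gamma g$.

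\stmt{Proposition A.3}
\emph{We have $\rho_c\asymp1/n$, and $\cG\asymp g$ on $[0,\rho_c]$. Moreover $(\log\cG)'\lesssim\rho^{-2}$ on $(0,2\rho_1]$, and $(\log\cG)'\asymp n^2$ on $[\rho_c,2\rho_1]$. For $\rho<\rho_c$,}
\begin{equation}\label{eq:bind}
\Phi(\rho)-\Phi(0)\lesssim\frac{g}{n\sqrt{\rho_c-\rho}} .
\end{equation}
\emph{Moving $p_*$ by at most $\kappa\ell$ changes $\rho_c$ by $O_\kappa(n^{-2})$.}

\pf Apply Proposition A.2 with $\mu=0$, where $G\asymp\cG$. By its part (a), $\Phi'=B[\phi]/N\asymp N\beta^2/\rho^2$. By its part (b), $(\log\cG)'\lesssim\rho^{-2}$, and the reverse bound holds for $\rho\ge\rho_c$. Integration gives $1/\rho_c-1/\rho_1\lesssim\log(1/g)\lesssim n$. Thus $\rho_c\asymp1/n$.

For $\rho<\rho_c$, convexity gives $\Phi'(\rho)\le2\Gamma g/(\rho_c-\rho)$. Hence $\beta^2\lesssim g/(n^2N(\rho_c-\rho))$. Pairing the eigenvalue equation with $\phi_0$ and using \eqref{eq:loc},
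\[
(\Phi(\rho)-\Phi(0))\langle\phi_0,\phi\rangle\le\beta\|\phi_0\|_1\lesssim\beta\ell^{1/2}.
\]
Proposition A.2(c) gives $\langle\phi_0,\phi\rangle\gtrsim1$, and \eqref{eq:bind} follows.

Finally, moving $p_*$ by $\kappa\ell$ changes $\Phi$ by $O(\kappa g)$. At the larger of the two critical points, both functions $\cG$ are therefore $O_\kappa(g)$. The exponential growth of $\cG$ beyond $\rho_c$ gives the last claim. \eop

From now on $\rho$ and $\mu$ are linked again, as in Section 4. Part (b) below uses the analytic perturbation theory of forms \cite{Kato}, with constants that are uniform in $n$.

\stmt{Proposition A.4}
\emph{Let $0\le\rho\le\rho_1$ and $r=n^{-2}+(\rho_c-\rho)_+$, and write $\cG=\cG(\rho)$.}
\begin{enumerate}
\item[(a)] \emph{The gap of $M$ is $\gtrsim\cG$, and it is $\asymp g$ for $\rho\le\rho_c$.}
\item[(b)] \emph{$\|y\|\lesssim\sqrt n/(r\cG)$ and $\|y'\|\lesssim n/(r^2\cG)$.}
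\item[(c)] \emph{For $\rho<\rho_c$, $\|\phi(s)-\phi_0\|^2\lesssim n^{-1}(\rho_c-\rho)^{-1/2}+n^{-1/2}$.}
\end{enumerate}

\pf Here $\mu\lesssim n^{-3/2}$. Let $\lambda$ be the least eigenvalue of $M-e=K-\nu B$, and put $A=M-e-\lambda\ge0$.

(a) For $f\ge0$, Proposition A.1(a) and $\chi=1+O(\mu)$ give
\[
(1-C\mu)(H_T-\rho_+B/N)[f]\le(K-\nu B)[\chi f]\le(1+C\mu)(H_T-\rho_-B/N)[f],
\]
where $\rho_\pm=\rho(1\pm C'\mu)$. All the ground states involved are positive. Moreover, $\log\cG$ varies by $O(\mu/\rho)=O(n^{-1/2})$ on $[\rho_-,\rho_+]$. Hence
\begin{equation}\label{eq:sand}
|\lambda+\Phi(\rho)|\lesssim n^{-1/2}\cG .
\end{equation}
Proposition A.2(d) now gives the lower bound on the gap.

For the upper bound, take two disjoint tents of width $\ell$ next to $p_*$, multiplied by $\chi$. On their span, $K[\psi]+\nu|B[\psi]|\lesssim g\|\psi\|^2$. So the second eigenvalue of $M-e$ is at most $Cg$, while $\lambda\ge-Cg$ for $\rho\le\rho_c$.

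(b) Put $\rho'=\rho+r$. Then $\rho'\asymp1/n$, $\rho'\le2\rho_1$, and $\cG(\rho')\lesssim\cG$ by Proposition A.3. Since $H_T[|f|]\le H_T[f]$, the definition of $\Phi(\rho')$ gives
\begin{equation}\label{eq:B}
\frac{\rho'}NB[|f|]\le H_T[f]+C\cG\|f\|^2 .
\end{equation}
It follows that
\[
A[\chi f]\ge\Bigl(1-C\mu-(1+C\mu)\frac\rho{\rho'}\Bigr)H_T[f]-C\cG\|f\|^2 .
\]
Now $1-\rho/\rho'=r/\rho'\asymp nr\ge1/n$, which is much larger than $\mu$. Therefore
\begin{equation}\label{eq:coer}
\|f\|_T^2:=H_T[f]+\cG\|f\|^2\lesssim(nr)^{-1}(A+\cG)[\chi f].
\end{equation}

Choose $\Delta_0\asymp\cG$ below the gap of $M$, and let $\zeta$ lie in the annulus $\Delta_0/4\le|\zeta-\lambda|\le\Delta_0/2$. Then $|\zeta|\lesssim\cG$, and
\begin{equation}\label{eq:res}
\|(A+\cG)^{1/2}(A+\lambda-\zeta)^{-1}(A+\cG)^{1/2}\|\lesssim1 .
\end{equation}
Let $Y_z$ be the change in $\chi(K-\nu B-\zeta)\chi$ when $\mu$ is replaced by $\mu+z$, with $z$ complex and $|z|\lesssim n^{-3/2}$. The entries of $\nu\chi B\chi$ change by $O(\sqrt n|z|B_{pq}/N)$. Since $B$ has nonnegative entries, \eqref{eq:B} gives $\langle|f|,B|f'|\rangle\lesssim nN\|f\|_T\|f'\|_T$. Together with Proposition A.1(a) and \eqref{eq:coer}, this yields
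\[
|\langle f,Y_zf'\rangle|\lesssim n^{3/2}|z|\,\|f\|_T\|f'\|_T
\lesssim\frac{\sqrt n|z|}r\,(A+\cG)[\chi f]^{1/2}(A+\cG)[\chi f']^{1/2}.
\]
Let $\delta=cr/\sqrt n$ with $c$ small. By \eqref{eq:res} and a Neumann series,
\[
\|(M(\mu+z)-e(\mu+z)-\zeta)^{-1}\|\lesssim1/\cG\qquad\text{for }|z|\le\delta .
\]
Thus exactly one eigenvalue stays inside the inner circle of the annulus. Its spectral projection $P$ and its reduced resolvent $R_M$ are contour integrals over the outer circle. They are analytic in $z$, with $\|P\|\lesssim1$ and $\|R_M\|\lesssim1/\cG$. By Cauchy's estimates, each derivative at $z=0$ costs a factor $O(1/\delta)$.

Finally $y=s^{-1}R_M(dP/ds)\phi$ and $\phi'=(dP/ds)\phi$, where $s\asymp1$ and $\mu(s)$ has bounded derivatives. So $\|y\|\lesssim1/(\delta\cG)$ and $\|y'\|\lesssim1/(\delta^2\cG)$.

(c) Since $B[\chi\phi_0]\ge0$, Proposition A.1(a) and \eqref{eq:sand} give
\[
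A[\chi\phi_0]\le\lambda_0-\lambda+O(\mu g)=\Phi(\rho)-\Phi(0)+O(n^{-1/2}g).
\]
Divide by the gap, and use \eqref{eq:bind}, $\|\chi\phi_0-\phi_0\|\lesssim\mu$ and the positivity of both ground states. \eop

The last proposition covers larger $\mu$, where the transverse field may be on. Let $\lambda_0(M)<\lambda_1(M)$ be the two least eigenvalues of $M$. Note that $0\le\lambda_0(M)\le M[u]=\bar V$.

\stmt{Proposition A.5}
\emph{(a) For $\mu\ge n^3$ we have $\lambda_1(M)\ge\bar V+c$. For $\mu=N^{1/10}$ we also have $\bar V-\lambda_0(M)\lesssim nN^{-1/30}$.}
\emph{(b) If $\rho\ge\rho_1$ and $\mu\le n^3$, the gap of $M$ is at least $N^{-1/10-o(1)}$.}

\pf Let $S_\theta$ be the union of the sectors with $N_j\ge\theta N_m$. If $\theta=o(1)$, its complement lies in $\cZ$ by \eqref{eq:skel}.

(a) Let $f^{(j)}$ be the mean of $f$ on sector $j$. Then
\[
(D-B)[f]\ge\sum_pN_{j_p}(f_p-f^{(j_p)})^2+\sum_kN_kN_{k+1}(f^{(k)}-f^{(k+1)})^2 .
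\]
Telescope $f^{(j)}-f^{(m)}$, noting that $N_k\ge N_j$ for $k$ between $j$ and $m$. Cauchy--Schwarz gives
\begin{equation}\label{eq:poin}
\hL(\Gsec)[f]\gtrsim\theta n^{-2}\|f-f^{(m)}\|_{S_\theta}^2 .
\end{equation}
Take $\theta=n^{-1/2}$ and $\mu\ge n^3$. On the hyperplane $f^{(m)}=0$, \eqref{eq:poin} and \eqref{eq:V} give
\[
M[f]\ge c\sqrt n\,\|f\|_{S_\theta}^2+(\bar V+c)\|f\|_{S_\theta^c}^2 .
\]
The min--max principle proves the first claim.

Next take $\mu=N^{1/10}$ and $\theta=N^{-1/30}$, and let $f$ be the normalized ground state. By \eqref{eq:poin}, $\|f-f^{(m)}\|_{S_\theta}\lesssim nN^{-1/30}$, and hence $(f^{(m)})^2\lesssim1/N$. We have $|S_\theta^c|\lesssim n\theta N$, and $V\ge\bar V$ on $S_\theta^c$. Since $\sum_p(V_p-\bar V)=0$,
\[
\lambda_0(M)-\bar V\ge\sum_{S_\theta}(V_p-\bar V)f_p^2\ge-(f^{(m)})^2|S_\theta^c|-C\|f-f^{(m)}\|_{S_\theta}\ge-CnN^{-1/30}.
\]

(b) We first show that
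\begin{equation}\label{eq:bound}
M+\nu B-\lambda_0(M)\ge\gamma+c\mathbf 1_\cZ .
\end{equation}
For $\mu\le\mu_*$ this follows from Proposition A.1(b,c). Otherwise use $M+\nu B\ge V+\nu D$, where $\nu d_{j_p}\gtrsim\mu$ outside $\cZ$. For $\mu\ge\sqrt n$ this gives $V+\nu D\ge\bar V+c$, which suffices. For $\mu_*\le\mu\le\sqrt n$ it gives $V+\nu D\ge c$, so it is enough to show that $\lambda_0(M)=o(1)$.

Take $f_p=(1-|j_p-m|/k)_+$ with $k=n^{3/8}$. In each of our graphs, edges change the weight by at most one, and the largest Laplacian eigenvalue is at least the maximum degree. So $\hL[f]\le k^{-2}|\operatorname{supp}f|\lesssim k^{-2}\|f\|^2$. With \eqref{eq:skel}, $\lambda_0(M)\lesssim\sqrt n/k^2+k/\sqrt n=o(1)$. This proves \eqref{eq:bound}.

Let $\phi$ be the ground state of $M$, and let $\phi f$ be a real normalized first excited state. Let $\sigma_j$ be the sum of $\phi$ over sector $j$, and let $f^{(j)}$ now denote the $\phi$-weighted mean of $f$ there. Put $\psi=\phi(f-f^{(m)})$, so that $\|\psi\|\ge1$ and $(M-\lambda_0(M))[\psi]$ is the gap $\Delta_M$. By \eqref{eq:gs} and Jensen's inequality,
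\begin{equation}\label{eq:chain}
\Delta_M\ge\nu\sum_j\sigma_j\sigma_{j+1}(f^{(j)}-f^{(j+1)})^2 .
\end{equation}
Let $\mathcal J=\{j:N_j\ge n^{-4}N_m\}$, an interval of length $O(\sqrt{n\log n})$. We have $B[\psi]\le3\sum_j(\sum_{j_p=j}\psi_p)^2$. The sectors outside $\mathcal J$ contribute $O(\mu n^{-4})\|\psi\|_\cZ^2=o(1)\|\psi\|_\cZ^2$ to $\nu B[\psi]$. So \eqref{eq:bound} gives
\begin{equation}\label{eq:core}
\gamma\le\Delta_M+3\nu\sum_{j\in\mathcal J}\sigma_j^2(f^{(j)}-f^{(m)})^2 .
\end{equation}
The eigenvalue equation gives $Cn^3\phi_p\ge\nu\sigma_{j_p\pm1}$. Sum it over a sector $j\in\mathcal J$ and use $\mu\gtrsim n^{-3/2}$ to get $\sigma_j\ge n^{-9}\sigma_{j\pm1}$. Hence all $\sigma_j$ with $j\in\mathcal J$ agree within a factor $n^{9|\mathcal J|}=N^{o(1)}$. By telescoping and \eqref{eq:chain}, the right side of \eqref{eq:core} is at most $N^{o(1)}\Delta_M$. \eop

\end{document}
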